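\documentclass[11pt, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Hoh}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Generators of Azumaya algebras of degree 2]{A short proof of the Gant--Williams bound for generators of Azumaya algebras of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

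\begin{abstract}
Gant and Williams proved that, for every $d \ge 0$, some Azumaya algebra of degree $2$ over a $d$-dimensional finitely generated $\C$-ring needs at least $2\lfloor d/4 \rfloor + 2$ generators. We prove this with an explicit algebra, for which a smaller generating set would give a homotopy between the identity of a sphere and a product of an odd number of reflections. A variant using B\'ezout's theorem roughly doubles the bound and works over every field. We also give short derivations of the results of Gant and Williams on spaces of generators.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, $r$ is a positive integer. This paper concerns the number of generators of the algebras
\[
  A(T) = \begin{bmatrix} T_0 & T_1 \\ T_{-1} & T_0 \end{bmatrix} \subset \Mat_{2\times 2}(T),
\]
where $T = \bigoplus_{n \in \Z} T_n$ is a graded commutative ring and $A(T)$ is viewed as an algebra over $T_0$.

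An algebra $A$ over a commutative ring $R$ is \emph{Azumaya of degree $s$} if it becomes an $s \times s$ matrix algebra after a faithfully flat extension of $R$. When $R$ is noetherian of Krull dimension $d$, First and Reichstein \cite{FR17} showed that $d+2$ elements suffice to generate $A$. For $s \ge 3$, First, Reichstein and Williams \cite[Theorem 1.5(b)]{FRW22} gave examples in characteristic $0$ that need at least $\lfloor d/(2s-2) \rfloor + 2$ generators. Their argument does not cover $s=2$. Our purpose is to give an elementary proof of the theorem that treats this case.

\begin{theorem}[Theorem 1.3 of \cite{GW24}] \label{th:main}
For each integer $d \ge 0$, there are a finitely generated $\C$-ring $R$ of Krull dimension $d$ and an Azumaya $R$-algebra of degree $2$ all of whose generating sets have at least
\[ 2 \left\lfloor \frac d4 \right\rfloor + 2 \]
elements.
\end{theorem}

Our example is $A(T)$, where $T$ is the coordinate ring of the quadric $x_1y_1 + \dots + x_ry_r = 1$. Given $r$ generators, their upper-right entries and their lower-left entries define two maps $S^{2r-1} \to \C^r \sm 0$. The grading forces these maps to have degrees $1$ and $(-1)^r$. Since generators have no common eigenvector, the two maps are homotopic. Therefore $r$ is even.

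The complete proof occupies Sections \ref{sec:prelim}--\ref{sec:odd}. From topology it uses only the transversality theorem and the degree of a reflection.

\subsection*{Relation to earlier work}

The only earlier proof we know is that of Gant and Williams. They study the space $U(r)$ of generating $r$-tuples in $\Mat_{2\times 2}(\C)$ and its quotient $B(r)$ by conjugation. They compute the low-degree cohomology of $U(r)$ from a stratification, and determine a differential in the Serre spectral sequence for $B(r)$ by two comparisons. The ring and the algebra are then supplied by \cite[Theorem 11.4]{FRW22}, which rests on an affine Lefschetz hyperplane theorem. None of these steps is needed here.

Our argument has two debts. First, the opposite circle weights of the off-diagonal entries, the rotation exchanging those entries, and the degree of complex conjugation all appear in the calculation of the differential in \cite[Section 7]{GW24}. What we add is that they can be applied directly to the generators of one explicit algebra. Second, testing generators topologically on an affine model of a projective space goes back to the examples of Chase and Swan for modules \cite[Theorem 4]{Swa62}. The model we use is Jouanolou's \cite{Jou73}.

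\subsection*{Further results}

The last two sections are supplements, and play no part in the proof of Theorem \ref{th:main}. In Section \ref{sec:fields} we replace the degree of a map by the degree of a projective variety, and obtain a stronger bound.

\begin{theorem} \label{th:fields}
Let $k$ be a field and let $r$ be odd. There is an Azumaya algebra of degree $2$, over a finitely generated $k$-ring of Krull dimension $r$, that cannot be generated by $r$ elements. If $k$ has a field extension of odd prime degree $p \ge r$, the ring may be taken to have dimension $r-1$.
\end{theorem}

Taking $k = \Q$ shows that the upper bound $d+2$ of \cite{FR17} is attained for every even $d$. We have not found this in the literature. In Section \ref{sec:B} we recover the other main results of \cite{GW24}: the homotopy type of $B(2)$, and the rational cohomology of $B(r)$ below degree $4r-6$.

\section{Preliminaries} \label{sec:prelim}

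We use the following conventions.
\begin{itemize}
\item Rings are commutative, and algebras are unital and associative.
\item $k$ is a field, and a $k$-ring is a commutative $k$-algebra. In a graded $k$-ring, $k$ has degree $0$.
\item $S^{2r-1}$ is the unit sphere in $\C^r$.
\item The entries of matrices $A_1, \dots, A_r$ are written $A_i = \left[\begin{smallmatrix} a_i & b_i \\ c_i & d_i \end{smallmatrix}\right]$. We set $\vec a = (a_1, \dots, a_r)$, and similarly for $\vec b$, $\vec c$, $\vec d$.
\end{itemize}

Over a field, a nonzero vector $v = (u,w)$ is an eigenvector of $A_i$ exactly when $\det(v, A_iv) = 0$. The common eigenvectors of the $A_i$ are therefore the nontrivial zeros of the $r$-tuple of quadratic forms
\begin{equation} \label{eq:q}
  \vec q(u,w) = u^2\, \vec c + uw\, (\vec d - \vec a) - w^2\, \vec b .
\end{equation}

\begin{proposition} \label{pr:A}
Let $T$ be a finitely generated graded $k$-ring that is a domain. Suppose that $\sum_j x_jy_j = 1$ for some $x_j \in T_1$ and $y_j \in T_{-1}$.
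\begin{enumerate}
\item $T_0$ is a finitely generated $k$-ring of dimension $\dim T - 1$, and $A(T)$ is an Azumaya $T_0$-algebra of degree $2$.
\item If $A_1, \dots, A_r$ generate $A(T)$ and $\phi : T \to E$ is a ring homomorphism to a field, then the matrices $\phi(A_i)$ have no common eigenvector in $E^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The nonzero products $x_jy_j$ generate the unit ideal of $T_0$, so it is enough to check (1) after inverting each of them in turn. This does not change $\dim T$, and it makes $x_j$ a unit of degree $1$. Then $T$ is the Laurent polynomial ring $T_0[x_j^{\pm 1}]$, and $A(T)$ is the conjugate of $\Mat_{2\times 2}(T_0)$ by $\diag(x_j, 1)$. This proves (1).

For (2), fix a line in $E^2$. The elements of $A(T)$ whose images preserve it form a $T_0$-subalgebra. Choose $j$ with $\phi(x_jy_j) \neq 0$. The images of $\left[\begin{smallmatrix} 0 & x_j \\ 0 & 0 \end{smallmatrix}\right]$ and $\left[\begin{smallmatrix} 0 & 0 \\ y_j & 0 \end{smallmatrix}\right]$ preserve no common line. So the subalgebra is proper, and cannot contain every $A_i$.
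\end{proof}

\section{Equivariant maps} \label{sec:equiv}

We use the transversality theorem in the following form \cite[Chapter 2, \S 3]{GP74}. If $X$ and $\Lambda$ are manifolds without boundary and $F : X \times \Lambda \to \mathbb{R}^n$ is a smooth submersion, then $0$ is a regular value of $F(\,\cdot\,, P)$ for almost every $P \in \Lambda$. The next lemma is classical, and we include a proof.

\begin{lemma} \label{lem:equiv}
Let $f : S^{2r-1} \to \C^r \sm 0$ be a smooth map with $f(\lambda z) = \lambda f(z)$ for all $\lambda \in S^1$. Then $f$ is homotopic in $\C^r \sm 0$ to the inclusion.
\end{lemma}
\begin{proof}
For a complex $r \times r$ matrix $P$ and $t \in [0,1]$, set
\[ F_P(z,t) = (1-t) f(z) + tz + t(1-t) Pz. \]
For fixed $z$ and $0 < t < 1$, this is a surjective affine function of $P$. We may therefore choose $P$ so that $0$ is a regular value of $F_P : S^{2r-1} \times (0,1) \to \C^r$. Source and target both have real dimension $2r$, so the zeros are isolated. But if $(z,t)$ is a zero, then so is $(\lambda z, t)$ for every $\lambda \in S^1$. Hence there are no zeros, and $F_P$ is the required homotopy.
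\end{proof}

\section{The case of odd $r$ and the proof of Theorem \ref{th:main}} \label{sec:odd}

In this section,
\[
  T = \C[x_1, \dots, x_r, y_1, \dots, y_r]/(x_1y_1 + \dots + x_ry_r - 1), \qquad \deg x_j = 1, \quad \deg y_j = -1.
\]
This is a domain of dimension $2r-1$. By Proposition \ref{pr:A}(1), the ring $T_0$ is finitely generated of dimension $2r-2$, and $A(T)$ is Azumaya of degree $2$ over it.

\begin{proposition} \label{pr:odd}
If $r$ is odd, then $A(T)$ cannot be generated by $r$ elements.
\end{proposition}
\begin{proof}
Each $z \in S^{2r-1}$ gives a homomorphism $T \to \C$, by $x_j \mapsto z_j$ and $y_j \mapsto \bar z_j$. In this way an element $g \in T_n$ becomes a smooth function on the sphere, with $g(\lambda z) = \lambda^n g(z)$ for $\lambda \in S^1$.

Suppose $A_1, \dots, A_r$ generate $A(T)$. By Proposition \ref{pr:A}(2) and \eqref{eq:q}, the vector
\[
  (1-t)^2\, \vec c(z) + t(1-t) \bigl( \vec d(z) - \vec a(z) \bigr) - t^2\, \vec b(z)
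\]
is nonzero for all $z \in S^{2r-1}$ and $t \in [0,1]$. Thus $\vec c$ and $-\vec b$ are homotopic maps $S^{2r-1} \to \C^r \sm 0$.

Since $b_i \in T_1$ and $c_i \in T_{-1}$, Lemma \ref{lem:equiv} applies to $-\vec b$ and to the complex conjugate of $\vec c$. Consequently
\[
  (z \mapsto \bar z) \;\simeq\; \vec c \;\simeq\; -\vec b \;\simeq\; (z \mapsto z).
\]
After radial projection, this says that complex conjugation on $S^{2r-1}$ is homotopic to the identity. Conjugation is a product of $r$ reflections, so it has degree $(-1)^r$. Hence $r$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $r = 2\lfloor d/4 \rfloor + 1$, so that $\dim T_0 = 4 \lfloor d/4 \rfloor \le d$. Let $R$ be a polynomial ring over $T_0$ in $d - \dim T_0$ variables, and let $A = A(T) \otimes_{T_0} R$. Setting the variables to $0$ sends generators of $A$ to generators of $A(T)$. By Proposition \ref{pr:odd}, there must be at least $r + 1 = 2\lfloor d/4 \rfloor + 2$ of them.
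\end{proof}

\begin{remark}
The same example works over any field $k$ of characteristic $0$. As a module, $A(T)$ is spanned by finitely many matrices defined over $\Q$. A set of $r$ algebra generators, together with expressions for those matrices in terms of them, would be defined over a finitely generated subfield of $k$. Such a field embeds in $\C$.
\end{remark}

\section{The case of an arbitrary field} \label{sec:fields}

We now use a different affine model of projective space: the complement of a hypersurface whose closed points all have degree divisible by a prime $p$. This device, and the passage from $k(t)$ to $k[t]$ below, are borrowed from Mohan Kumar's construction of stably free modules \cite{MK85}. Complements of hypersurfaces are also used in \cite{FFR24} to find line bundles that need many generators. We begin with a standard consequence of B\'ezout's theorem; compare \cite[Chapter 13]{Ful98}.

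\begin{lemma} \label{lem:bezout}
Let $Y$ be an integral closed subscheme of a projective space over $k$, of dimension $n$ and of degree prime to $p$. Any $n$ linear forms have a common zero in $Y(E)$ for some finite extension $E/k$ of degree prime to $p$.
\end{lemma}
\begin{proof}
If $n = 0$, take $E$ to be the residue field of $Y$. Suppose $n>0$. If the first form vanishes identically on $Y$, replace it by one that does not. It then cuts $Y$ in components $Y_j$ of dimension $n-1$, and B\'ezout's theorem gives $\deg Y = \sum_j m_j \deg Y_j$ with $m_j \in \Z$. Some $Y_j$ has degree prime to $p$, and we apply induction to it.
\end{proof}

Let $K/k$ be an extension of odd prime degree $p \ge r$, and let $e_1, \dots, e_r \in K$ be linearly independent over $k$. The norm $N(x) = N_{K/k}(\sum_j x_je_j)$ is a form of degree $p$. In this section,
\[ T = k[x_1, \dots, x_r][1/N], \qquad \deg x_j = 1. \]
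Since $N$ lies in the ideal $(x_1, \dots, x_r)$, Proposition \ref{pr:A} applies, and $\dim T_0 = r-1$.

\begin{proposition} \label{pr:norm}
If $r$ is odd, then $A(T)$ cannot be generated by $r$ elements.
\end{proposition}
\begin{proof}
Suppose $A_1, \dots, A_r$ generate. Choose $n \ge 1$ so that every $N^nA_i$ has polynomial entries, and put $m = pn$. In $N^n \vec q$, the coefficients of $u^2$, $uw$ and $w^2$ are forms in $x$ of degrees $m-1$, $m$ and $m+1$.

Let $Y \subset \PP^{r-1} \times \PP^r$ be the blow-up of $\PP^r$ at $[0: \dots : 0 : 1]$. Its points over a field $E$ are the pairs $([x], [wx : u])$ with $x \in E^r \sm 0$ and $(u,w) \in E^2 \sm 0$. Embed $Y$ in a projective space by the forms of bidegree $(m-1, 2)$. The $r$ components of $N^n \vec q$ are then restrictions of linear forms.

Write $H$ for the hyperplane class of $\PP^r$ and $D$ for the exceptional divisor, so that $H^r = 1$, $HD = 0$ and $D^r = (-1)^{r-1}$. The hyperplane class of $\PP^{r-1}$ pulls back to $H-D$. Since $r$ is odd,
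\[
  \deg Y = \bigl( (m-1)(H-D) + 2H \bigr)^r = (m+1)^r - (m-1)^r \equiv 2 \pmod p .
\]
By Lemma \ref{lem:bezout}, $N^n \vec q$ has a zero with $x \neq 0$ and $(u,w) \neq 0$ over an extension $E/k$ of degree prime to $p$. The degrees of $K$ and $E$ are coprime, so $K \otimes_k E$ is a field and $N(x) \neq 0$. Evaluation at $x$ is therefore a homomorphism $T \to E$ under which the $A_i$ have the common eigenvector $(u,w)$. This contradicts Proposition \ref{pr:A}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fields}]
The second assertion is Proposition \ref{pr:norm}. For the first, choose an odd prime $p \ge r$ and apply that proposition to the extension $k(t^{1/p})/k(t)$, with $e_j = t^{(j-1)/p}$. The form $N$ has coefficients in $k[t]$, so we may set $T' = k[t][x_1, \dots, x_r][1/N]$, with $\deg t = 0$. By Proposition \ref{pr:A}(1), $A(T')$ is Azumaya over a finitely generated $k$-ring of dimension $r$. Any $r$ generators of $A(T')$ would also generate its localization $A(T)$.
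\end{proof}

\section{The spaces $B(r)$} \label{sec:B}

Here $r \ge 2$, $\rM = \Mat_{2\times 2}(\C)$ and $G = \PGL_2(\C)$, and cohomology has rational coefficients. By Burnside's theorem, $U(r)$ consists exactly of the tuples with no common eigenvector.

The automorphism group $G$ of $\rM$ acts freely on $U(r)$. It also acts properly. Indeed, suppose that sequences $\vec A_n$ and $g_n \vec A_n$ converge in $U(r)$. Evaluating on four words that form a basis of $\rM$ at $\lim \vec A_n$, we see that the $g_n$ converge to a unital endomorphism of $\rM$, which must be an automorphism. Thus $U(r) \to B(r)$ is a principal bundle, and $\Hoh^*(B(r)) = \Hoh^*_G(U(r))$.

\begin{proposition}[{\cite[Section 5]{GW24}}]
There is a homotopy equivalence $B(2) \simeq (S^1 \times S^2)/\{\pm 1\}$.
\end{proposition}
\begin{proof}
Subtracting scalars is an equivariant deformation retraction onto traceless pairs. Such a pair generates exactly when its two forms \eqref{eq:q} define a double cover $\CP^1 \to \CP^1$. Moving the ramification points to $0$ and $\infty$ makes the forms a basis of $\langle u^2, w^2 \rangle$, and so makes the matrices a basis of the plane of off-diagonal matrices. The stabilizer of this plane in $G$ acts on it as the orthogonal group of the form $bc$. Therefore $B(2) \simeq \GL_2(\C)/\mathrm{O}_2(\C)$.

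Passing to maximal compact subgroups gives the space of symmetric unitary $2\times 2$ matrices. Each of these is $\lambda Q$, where $\lambda \in S^1$ and $Q$ lies in the $2$-sphere of symmetric matrices in $\mathrm{SU}_2$. The pair $(\lambda, Q)$ is unique up to sign.
\end{proof}

For the cohomology we use the same spectral sequence as \cite{GW24}, but obtain its differential from an Euler class, for both parities of $r$ at once.

\begin{proposition}[{\cite[Sections 7 and 8]{GW24}}]
Let $r \ge 3$, $n = \lfloor r/2 \rfloor$ and $0 \le i < 4r-6$. Then
\[
  \Hoh^i(B(r)) \cong
  \begin{cases}
    \Q & \text{if $i \equiv 0 \pmod 4$ and $i < 4n$;} \\
    \Q & \text{if $i \equiv 1 \pmod 4$ and $i \ge 2r-3$;} \\
    0 & \text{otherwise.}
  \end{cases}
\]
\end{proposition}
\begin{proof}
Let $Z = \rM^r \sm U(r)$. The pairs consisting of a tuple and an invariant line form a vector bundle $V$ of rank $3r$ over $\CP^1$, with a proper surjection $V \to Z$. This map is bijective away from the closed set $W$ where the forms \eqref{eq:q} span a space of dimension at most $1$. Both $W$ and its preimage have complex dimension $2r+2$, so $\Hoh^j_c(Z) \cong \Hoh^j_c(V)$ for $j > 4r+5$. Alexander duality and the Thom isomorphism give
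\[
  \widetilde{\Hoh}_i(U(r)) \cong \Hoh_c^{8r-1-i}(V) \cong \Hoh^{2r-1-i}(\CP^1) \qquad \text{for } i < 4r-6 .
\]

Let $\tau$ be the equivariant Euler class of the tangent bundle of $\CP^1$. Then $\Hoh_G^*(\CP^1) = \Q[\tau]$ and $\Hoh^*(BG) = \Q[\rho]$, where $\rho = \tau^2$. The tangent space at a line $L$ is $\operatorname{Hom}(L, \C^2/L)$. So the $A_i$ define $r$ invariant sections of this bundle over $U(r) \times \CP^1$ with no common zero, and $\tau^r = 0$ there. By the Leray--Hirsch theorem, $\Hoh^*_G(U(r) \times \CP^1)$ is free over $\Hoh^*(B(r))$ on $1$ and $\tau$. It follows that $\rho^n = 0$ in $\Hoh^*(B(r))$.

In the Serre spectral sequence of $U(r) \to B(r) \to BG$, the nonzero rows below $4r-6$ are those numbered $0$, $2r-3$ and $2r-1$. Each is free of rank one over $\Q[\rho]$. One of the two odd rows is numbered $4n-1$, and the other has number congruent to $1$ modulo $4$. For degree reasons, the only possible differential among these rows goes from row $4n-1$ to row $0$. It must hit $\rho^n$, so it is injective with image $(\rho^n)$. In total degrees below $4r-6$, what survives is $\Q[\rho]/(\rho^n)$ and the other odd row.
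\end{proof}

\end{document}
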